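# Twisted dual loop quantizations of 3d gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dual loop quantization of 3d gravity solves the flatness constraint first and imposes the Gauß constraint through a state sum of Dijkgraaf–Witten type. Delcamp, Freidel and Girelli introduced it for a trivial 3-cocycle. We construct it for every measurable 3-cocycle of SU(2), on every closed surface of genus at least two. The models are classified by an integer $k$, are independent of the triangulation and are pairwise inequivalent. Only $k=0$ gives loop quantum gravity. Contrary to a conjecture of these authors, the holonomies still commute. The twist deforms the flux commutator instead, and makes the length spectrum continuous. Our main result is that the model with label $k$ is the flat limit of the quantum group model with levels $r+k$ and $-r$: states, holonomies, fluxes and large diffeomorphisms all converge as $r\to\infty$.

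## 1 Introduction

Three-dimensional gravity has two constraints, and they can be solved in either order. Loop quantum gravity (LQG) starts with the Gauß constraint, which leads to spin networks and to the Ponzano–Regge model. Delcamp, Freidel and Girelli [1] proposed to start with flatness. Their states are group networks, and their dynamics is a state sum whose weight is a 3-cocycle of SU(2), as in the Dijkgraaf–Witten model [2].

The cocycle used in [1] is a coboundary, and the physical inner product is defined formally. It is conjectured there that a non-trivial cocycle may give the holonomies a central commutator. The authors also ask how their duality extends to the Turaev–Viro model.

We construct the dual quantization for an arbitrary cocycle and determine its Hilbert space, its holonomy-flux algebra and its length spectrum. This settles the conjecture in the negative. We then show where the twisted models come from. Let $V_r$ be the state space of SU(2) Chern–Simons theory at shifted level $r$, so that $V_r\otimes V_r^*$ is the Turaev–Viro state space. We prove that $V_{r+k}\otimes V_r^*$ converges to the dual loop model whose cocycle has class $k$. Every dual loop model is therefore a limit of vanishing cosmological constant, and its cocycle records the difference between the two levels.

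Several ingredients have a long history. For finite groups, the passage from a cocycle to a line bundle is due to Freed and Quinn [3], and the lattice model is given in [4]. The cocycle we use goes back to Cheeger and Simons [5] and was recently applied to anyon chains [6]. The line bundle is that of Ramadas, Singer and Weitsman [7]. In the continuum, the line operators of $BF$ theory with a Chern–Simons term are studied in [8, 9]. Jia and Tian [9] describe its phase space as a magnetic cotangent bundle and quantize it with this line bundle. Our lattice construction agrees with their description.

The large-level limit of doubled Chern–Simons theory has been studied for line operators, boundaries and interfaces in [10]. The closest precedent for our main result is the theorem of Marché and Narimannejad [11], which gives the limit of the mapping class group action on $V_r\otimes V_r^*$. It represents states by curve operators acting on $V_r$, a description that is lost when the two levels differ. Charles [12] obtained the semiclassical form of the quantum representations when the moduli space is smooth, which is not the case here. We borrow from Hawkins [13] the idea that rectangular matrices quantize sections of a bundle, and we rely on Detcherry's asymptotics for curve operators [14]. To our knowledge, the convergence for $k\neq0$ is new.

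Sec. 2 collects the classical background. In sec. 3 we construct and solve the twisted models. In sec. 4 we derive them from the quantum group models.

## 2 3d gravity

### 2.1 Continuum case

Let $\Sigma$ be a closed oriented surface of genus $g\geq2$. We identify $G=\mathrm{SU}(2)$ with the unit quaternions and write $\mathrm{Tr}=-\mathrm{tr}$, where $\mathrm{tr}$ is the trace in the spinor representation. We consider the action [15, 16]
$$
\int\mathrm{Tr}(e\wedge F)-\frac{k}{4\pi}\int\mathrm{Tr}\Big(\omega\wedge d\omega+\frac23\,\omega^3\Big),\qquad k\in\mathbb Z .
$$
Its equations of motion are $F=0$ and $d_\omega e=0$ for every $k$. On a flat connection $A$ over a compact oriented 3-manifold $M$ it equals $kS[A]$, where
$$
S[A]=\frac1{12\pi}\int_M\mathrm{Tr}\,A^3 .\tag{2.1}
$$

All connections below are flat and piecewise smooth, with pull-backs that agree on shared faces, so that Stokes' theorem applies. Triangulations and mapping classes are taken piecewise linear. We write $A^u=u^{-1}Au+u^{-1}du$. We will use two identities:
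$$
\delta S[A]=\frac1{4\pi}\int_{\partial M}\mathrm{Tr}(A\wedge\delta A),\tag{2.2}
$$
$$
S[A^u]=S[A]+S[u^{-1}du]-\frac1{4\pi}\int_{\partial M}\mathrm{Tr}(A\wedge du\,u^{-1}).\tag{2.3}
$$
The first holds for variations that preserve flatness, since these satisfy $d\,\mathrm{Tr}(A\,\delta A)=\mathrm{Tr}(A^2\delta A)$. The second is the Polyakov–Wiegmann formula. It follows from $d\,\mathrm{Tr}(Ab)=-\mathrm{Tr}(A^2b+Ab^2)$ with $b=du\,u^{-1}$. If $M$ is closed, then $S[u^{-1}du]=2\pi\deg u$.

Let $\mathcal M$ be the moduli space of flat connections on $\Sigma$, and $\mathcal M^*$ its irreducible part. The one-form $\Theta$ and its differential $\Omega$ are defined by
$$
\Theta=\frac1{4\pi}\int_\Sigma\mathrm{Tr}(A\wedge\delta A),\qquad \Omega(a,b)=\frac1{2\pi}\int_\Sigma\mathrm{Tr}(a\wedge b).\tag{2.4}
$$
The form $\Omega$ descends to the Atiyah–Bott–Goldman symplectic form on $\mathcal M^*$. Its volume is finite, and we normalize it to a probability measure $\mu$. For a simple closed curve $\gamma$, the Wilson loop $W_\gamma$ is $\mathrm{Tr}$ of the holonomy along $\gamma$. We need two facts from [17]:

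- **(M1)** Finitely many $W_\gamma$ separate the points of $\mathcal M$, and their differentials span the cotangent spaces of $\mathcal M^*$.
- **(M2)** The mapping class group acts ergodically on $(\mathcal M,\mu)$.

**Chern–Simons line bundle:** Let $\mathbf A$ be a flat connection on $[0,1]\times\Sigma$ with irreducible ends $A_0,A_1$. Then $S[\mathbf A]$ modulo $2\pi$ depends only on the ends. To see this, write $\mathbf A=A_0^{\mathbf u}$ with $\mathbf u=1$ at the bottom. By (2.3), only the top value $u$ of $\mathbf u$ matters. The ends fix $u$ up to a sign. This sign can be changed by appending a path of constant gauge transformations, which contributes zero by (2.3).

The functions $\Psi$ on irreducible flat connections that obey
$$
\Psi(A_1)=e^{ikS[\mathbf A]}\,\Psi(A_0)\quad\text{for all such }\mathbf A\tag{2.5}
$$
are therefore the sections of a Hermitian line bundle $\mathcal L^k$ over $\mathcal M^*$ [7]. By (2.2), $\nabla=\delta-ik\Theta$ is a connection on this bundle, with curvature $-ik\Omega$. We set
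$$
\mathcal H_k=L^2(\mathcal M^*,\mathcal L^k,\mu),\qquad (U(\Phi)\Psi)(A)=\Psi(\Phi^*A),
$$
where $\Phi$ is an orientation-preserving homeomorphism. The unitary $U(\Phi)$ preserves $\nabla$. It depends only on the mapping class of $\Phi$, because the pull-back of $A$ by an isotopy has $S=0$.

### 2.2 Discretization

The group networks of [1] live on a trivalent graph. We take this graph to be dual to a simplicial triangulation $\triangle$ of $\Sigma$ with ordered vertices. A group network is then a flat colouring, that is, a family $h_{ab}\in G$ with $h_{ab}h_{bc}=h_{ac}$ on each triangle. Gauge transformations act by $h^u_{ab}=u_a^{-1}h_{ab}u_b$, and the quotient is $\mathcal M$.

Let $\mu_\triangle$ be the gauge-invariant probability measure on flat colourings that projects to $\mu$. Up to a constant, it is the heat-kernel limit of $\prod dh_{ab}\prod\delta(h_{ab}h_{bc}h_{ac}^{-1})$ [18]. The space of states satisfying the flatness constraint is
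$$
\mathcal H^{\mathcal F}_\triangle=L^2(\mu_\triangle).
$$
We define the measure on flat colourings of a triangulated cylinder in the same way. By gauge invariance, the variables $(h_{ab},h_{bc},h_{cd})$ of each tetrahedron are Haar distributed.

A colouring can be interpolated. On a simplex $(a_0\dots a_p)$ with $p\leq3$ and barycentric coordinates $\lambda_i$, put
$$
q=\sum_i\lambda_i\,h_{a_0a_i},\qquad s=\frac q{|q|},\qquad A_h=s^{-1}ds ,\tag{2.6}
$$
with $h_{a_0a_0}=1$. For almost every colouring the quaternion $q$ vanishes nowhere, and we call such colourings generic. A change of base vertex multiplies $s$ on the left by a constant. The forms (2.6) thus glue to a flat connection $A_h$ with holonomies $h_{ab}$.

### 2.3 Action-angle variables

Fix a pants decomposition $\gamma_1,\dots,\gamma_D$, with $D=3g-3$, whose dual graph is planar and has no bridge. Each $\gamma_j$ is then non-separating, and each pair of pants is bounded by three distinct curves. Define $\tau_j\in[0,1]$ by $W_{\gamma_j}=-2\cos\pi\tau_j$.

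Surround each $\gamma_j$ by an annulus with oriented coordinates $(x,y)\in\mathbb R/\mathbb Z\times[0,1]$. We can choose a gauge in which $A=\pi\tau_j\,\sigma\,dx$ on the $j$-th annulus, where $\sigma=\mathrm{diag}(i,-i)$ and $\mathrm{Tr}\,\sigma^2=2$. For $t\in\mathbb R^D$, the twist flow is
$$
A_t=A+t_j\,\sigma\,dy\ \text{ on the $j$-th annulus},\qquad A_t=A\ \text{ elsewhere}.\tag{2.7}
$$

Let $P$ be the open polytope in which the three variables of each pair of pants satisfy the strict triangle inequalities and have sum less than $2$. Let $\Lambda\subset\mathbb R^D$ be generated by $2\pi\mathbb Z^D$ together with, for each pair of pants, the vector equal to $\pi$ on its three curves and to zero elsewhere. The characters of $\mathbb T=\mathbb R^D/\Lambda$ form the lattice
$$
\Lambda^*=\{n\in\mathbb Z^D:\ \text{the sum of the $n_j$ around each pair of pants is even}\}.
$$
We recall from [19]:

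- **(M3)** The map $\tau$ sends $\mathcal M$ onto $\overline P$. The open set $\mathcal M^\circ=\tau^{-1}(P)\subset\mathcal M^*$ has full measure, and (2.7) makes it a principal $\mathbb T$-bundle over $P$. A Lagrangian section, taken as origin of the angles $\varphi$, identifies it with $P\times\mathbb T$, and $\Omega=\sum_jd\tau_j\wedge d\varphi_j$.

We will also need that $\mathcal M^*\setminus\mathcal M^\circ$ *has codimension at least two*. This set is semialgebraic and has two parts.

Suppose first that $\tau\in\partial P$ and that all $\tau_j$ lie in $(0,1)$. The connection on each pair of pants is determined by $\tau$ up to gauge, and there are $D$ gluing angles. On some pair of pants the connection is abelian, and its stabilizer $\mathrm U(1)$ removes one angle. This part has dimension at most $(D-1)+(D-1)$.

Suppose next that the holonomy of some $\gamma_j$ is $\pm1$. Take $\gamma_j$ as the first of a standard system of generators of $\pi_1(\Sigma)$. The holonomy of the second generator is then free. The others form a representation of a surface group of genus $g-1$. Such representations have dimension $4$ if $g=2$, and $6g-9$ if $g\geq3$. Dividing by conjugation leaves a dimension of at most $6g-8=2D-2$.

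## 3 Twisted dual quantization: $\mathcal F\to\mathcal G$

### 3.1 Cocycles

The input of the dynamics is a measurable function $\alpha:G^3\to\mathrm U(1)$ that satisfies the 3-cocycle condition almost everywhere. Modulo coboundaries, these functions form a group isomorphic to $H^4(BG,\mathbb Z)=\mathbb Z$ [20, Theorems A and E]. Every class has a Borel representative that satisfies the cocycle condition everywhere [20].

Applying (2.6) to one tetrahedron, we define
$$
\alpha_k(h_1,h_2,h_3)=e^{ikS[A_h]}=\exp\Big(\frac{ik}{\pi}\,\mathrm{Vol}(1,h_1,h_1h_2,h_1h_2h_3)\Big).\tag{3.1}
$$
Here $\mathrm{Vol}$ is the signed volume of a geodesic tetrahedron in the unit sphere [5]. The five faces of a 4-simplex define a map $S^3\to G$, so their actions add up to a multiple of $2\pi$. Hence $\alpha_k$ is a cocycle.

Let us check that $\alpha_1$ generates the cohomology. Suppose that its class is divisible by a prime $p$. Triangulate the lens space $\mathbb Z_p\backslash G$, colour it by its tautological holonomy in a random gauge, and multiply the weights of the tetrahedra with their orientations. For any cocycle the result is a $p$-th root of unity, since $p$ annihilates $H^3(\mathbb Z_p,\mathrm U(1))$. For $\alpha_1$ it would therefore be $1$. But $A_h$ is gauge equivalent to the Maurer–Cartan form, so (2.3) gives $e^{\pm2\pi i/p}$, a contradiction.

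Every cocycle is thus of the form $\alpha=\alpha_k\,d\beta$ for a unique integer $k$, which we call its *level*. The model of [1] has level zero.

### 3.2 Dynamics

Consider a simplicial triangulation of $[0,1]\times\Sigma$ with bottom $\triangle$ and top $\triangle'$. A flat colouring with boundary values $h,h'$ has the weight $\prod\alpha(h_{ab},h_{bc},h_{cd})^{\pm1}$, where the signs are the orientations of the tetrahedra. The factors $\beta$ cancel on interior triangles, and the actions (3.1) add up. For almost every colouring the weight is therefore
$$
Z(h',h)=\frac{\beta(h')}{\beta(h)}\,e^{ikS[\mathbf A]},\qquad \beta(h)=\prod_{(abc)}\beta(h_{ab},h_{bc})^{\pm1},\tag{3.2}
$$
where $\mathbf A$ joins $A_h$ to $A_{h'}$. By sec. 2.1, it depends neither on the interior colouring nor on the interior triangulation.

**State sum model:** We define $(\mathcal Z_{\triangle'\triangle}\psi)(h')$ as the average of $Z(h',h)\psi(h)$ over all flat colourings of the cylinder with top $h'$. These form a single orbit of the gauge transformations at the other vertices, and we average with the Haar measure. To compute this operator, consider the isometry
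$$
\iota_\triangle:\mathcal H_k\to\mathcal H_\triangle^{\mathcal F},\qquad(\iota_\triangle\Psi)(h)=\beta(h)\,\Psi(A_h).
$$
Choose a measurable section of $\mathcal L^k$ of modulus one. Let $\psi_*$ and $\psi'_*$ be its images under $\iota_\triangle$ and $\iota_{\triangle'}$. Equations (2.5) and (3.2) give $Z(h',h)=\psi'_*(h')\overline{\psi_*(h)}$. So $\mathcal Z_{\triangle'\triangle}\psi$ equals $\psi_*'$ times the gauge average of $\overline{\psi_*}\psi$, which means that
$$
\mathcal Z_{\triangle'\triangle}=\iota_{\triangle'}\,\iota_\triangle^\dagger .\tag{3.3}
$$

The same factorization shows that the twisted gauge transformations
$$
(\mathcal G_u\psi)(h)=Z(h,h^u)\,\psi(h^u)\tag{3.4}
$$
form a unitary representation, whose average is $\mathcal Z_{\triangle\triangle}$. If $u$ is supported at one vertex, we can collapse the cylinder outside the star of that vertex. The phase in (3.4) is then a product of one factor $\alpha^{\pm1}$ per adjacent triangle, and we obtain the face operator of [1] for a general cocycle.

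We conclude that *for every measurable cocycle of level $k$, the state sum is the orthogonal projector onto the solutions of the twisted Gauß constraint. It identifies the physical spaces of different triangulations unitarily, and each of them is isomorphic to $\mathcal H_k$.* The interpolation (2.6) commutes with simplicial isomorphisms, so the state sum of the mapping cylinder of $\Phi$ acts as $U(\Phi)$.

### 3.3 Holonomy-flux algebra

Multiplication by $\beta(h)$ is unitary and commutes with the holonomies, so we now set $\beta=1$. The fluxes that act on $\mathcal H^{\mathcal F}_\triangle$ are the combinations of edge fluxes that preserve flatness. They are labelled by vector fields $v$ on the manifold of generic irreducible flat colourings. In the untwisted model they act as $-i\partial_v$. We define
$$
X(v)=-i\partial_v-k\,\Theta(v),\qquad \Theta(v)=\frac1{4\pi}\int_\Sigma\mathrm{Tr}(A_h\wedge\partial_vA_h).\tag{3.5}
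$$
The correction is local, since it is a sum over triangles.

Differentiating (3.4) with the help of (2.2) shows that the generator of a twisted gauge transformation is $iX(v)$, where $v$ is the corresponding gauge direction. In terms of the fluxes (3.5), the twisted Gauß constraint is thus the usual closure condition. For gauge-invariant $v$, the flux acts on $\mathcal H_k$ as $-i\nabla_v$.

Since the differential of $\Theta$ is $\Omega$, we find, for smooth functions $f,f'$ of the holonomies,
$$
[f,f']=0,\qquad[X(v),f]=-i\partial_vf,\qquad[X(v),X(w)]=-iX([v,w])+ik\,\Omega(v,w).\tag{3.6}
$$
The last term has a simple lattice expression. The form $\partial_vA_h$ is covariantly closed, and its integral along the edge $ab$, transported to $a$, is $v_{ab}=(\partial_vh_{ab})h_{ab}^{-1}$. De Rham's theorem with local coefficients turns the wedge product into the cup product, so that
$$
\Omega(v,w)=\frac1{2\pi}\sum_{(abc)}\pm\,\mathrm{Tr}\big(v_{ab}\,h_{ab}\,w_{bc}\,h_{ab}^{-1}\big).\tag{3.7}
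$$
*The cocycle therefore leaves the holonomies commutative and extends the flux algebra by (3.7).* This is the lattice form of the magnetic deformation found in [9].

Moreover, *a non-zero central commutator between holonomies cannot occur in any Hilbert space representation.* Unitarity of the holonomy matrices makes their entries bounded operators. Suppose that the commutator $C$ of two entries commutes with all entries and their adjoints. Then $C$ is normal. By the Kleinecke–Shirokov theorem [21], a commutator $[a,b]$ of bounded operators that commutes with $a$ has spectral radius zero. Hence $C=0$.

### 3.4 Length basis

Let $L_j=-i\nabla_{\varphi_j}$ be the flux that generates the twist flow along $\gamma_j$. Classically, it is proportional to the translation along the rotation axis of the Euclidean holonomy of $\gamma_j$, which is the signed length of the closed geodesic (see [22] for such observables). We now diagonalize these operators. The first step is the holonomy computation of Jeffrey and Weitsman [19].

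Equations (2.4) and (2.7) give $\Theta(\partial_{t_j})=\tau_j/2$, and therefore
$$
(e^{it\cdot L}\Psi)(A)=e^{-ik\,\tau\cdot t/2}\,\Psi(A_t).\tag{3.8}
$$
If $t\in\Lambda$, then $A_t=A^u$, where $u=\pm1$ on each pair of pants and $u=\pm e^{t_jy\sigma}$ on the annuli. This map takes values in a circle. It can be contracted inside a disc, so the term $S[\mathbf u^{-1}d\mathbf u]$ in (2.3) vanishes. The boundary term equals $-\tau\cdot t/2$. Hence $e^{it\cdot L}=e^{-ik\tau\cdot t}$ for $t\in\Lambda$, and the operators $L_j+k\tau_j$ generate an action of $\mathbb T$ on $\mathcal L^k$.

The bundle is flat along the Lagrangian section $\varphi=0$. Take a parallel unit section there, and extend it to a $\mathbb T$-invariant section $\Psi_0$. Then
$$
\nabla\Psi_0=(-ik\,\tau\cdot d\varphi+i\kappa\cdot d\tau)\Psi_0
$$
for some $\kappa$ that vanishes at $\varphi=0$. The curvature is $-ik\Omega$, which forces $\partial_\varphi\kappa=0$ and thus $\kappa=0$. In the trivialization given by $\Psi_0$ we obtain
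$$
\mathcal H_k=L^2(P\times\mathbb T),\qquad\nabla=d-ik\,\tau\cdot d\varphi .\tag{3.9}
$$

Let $\Phi_j$ be the Dehn twist $(x,y)\mapsto(x+y,y)$ of the $j$-th annulus. It pulls $A$ back to $A_t$ with $t_j=\pi\tau_j$. Expand a state as $\sum_{n\in\Lambda^*}f_n(\tau)e^{in\cdot\varphi}$. By (3.8) and (3.9), lengths and Dehn twists multiply $f_n$ by
$$
L_j=n_j-k\tau_j,\qquad U(\Phi_j)=\exp\Big[i\pi\Big(n_j\tau_j-\frac k2\,\tau_j^2\Big)\Big].\tag{3.10}
$$

The $j$-th edge of the dual graph lies on a cycle, and the indicator vector of this cycle belongs to both $\Lambda^*$ and $\overline P$. So $n_j$ takes every integer value, and $\tau_j$ covers $(0,1)$. Every non-separating curve is the image of $\gamma_j$ under a mapping class.

It follows that *the length of a non-separating curve has spectrum $\mathbb Z$ if $k=0$. If $k\neq0$, its spectrum is $\mathbb R$ and is absolutely continuous, and the Dehn twist along the curve has no eigenvector.* A modification of the kinematical length spectrum by the Chern–Simons term was discussed in [16].

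### 3.5 Relation with loop quantum gravity

The physical inner product of LQG integrates spin networks against the flatness delta functions [23]. By sec. 2.2 and the density of spin networks, its completion is $L^2(\mathcal M,\mu)=\mathcal H_0$. At level zero, $\iota_\triangle$ is therefore the unitary equivalence anticipated in [1].

Now let $B:\mathcal H_k\to\mathcal H_{k'}$ be a bounded operator that intertwines the Wilson loops and the mapping classes. By (M1) and the Stone–Weierstrass theorem, it intertwines all functions on $\mathcal M$. It is thus multiplication by a bounded section of $\mathcal L^{k'-k}$, and this section is an invariant vector of $\mathcal H_{k'-k}$. If $k'\neq k$, it vanishes by (3.10). If $k'=k$, it is constant by (M2).

Hence *Wilson loops and mapping classes act irreducibly on each $\mathcal H_k$, and two cocycles give equivalent theories if and only if they have the same level. In particular, the dual model is equivalent to LQG exactly when $k=0$.*

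## 4 Relation with the Turaev–Viro model

### 4.1 Quantum group models

With a positive cosmological constant, Euclidean gravity is a difference of two SU(2) Chern–Simons theories. The Chern–Simons term of sec. 2.1 makes the two levels differ by $k$, and the flat limit sends both to infinity [15, 16].

Let $V_r$ be the Hilbert space that the SU(2) theory of level $r-2$ assigns to $\Sigma$. We use two published results, the first from [24] and the second from [14].

- **(Q1)** The space $V_r$ carries a projective unitary representation $\rho_r$ of the mapping class group. Each simple closed curve defines a Hermitian operator $T_r^\gamma$ of norm at most $2$, with $\rho_r(\Phi)T^\gamma_r\rho_r(\Phi)^{-1}=T_r^{\Phi\gamma}$. There is an orthonormal basis $|c\rangle_r$, labelled by the points $c$ of $(1,\dots,1)+\Lambda^*$ that lie in $rP$, in which $T_r^{\gamma_j}=-2\cos(\pi c_j/r)$.

- **(Q2)** For a planar dual graph,
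$$
T_r^\gamma|c\rangle_r=\sum_mF^\gamma_m\Big(\frac cr,\frac1r\Big)|c+m\rangle_r ,
$$
where $m$ runs over a finite subset of $\Lambda^*$ that depends only on $\gamma$. The functions $F^\gamma_m$ are smooth near $P\times\{0\}$. There is a choice of origin in (M3) such that, for all $\gamma$,
$$
\sum_mF_m^\gamma(\tau,0)\,e^{im\cdot\varphi}=W_\gamma(\tau,\varphi).
$$

We use this origin from now on. Reversing the orientation convention for $V_r$ conjugates all matrices and reverses $\varphi$. We take the convention that agrees with (2.7).

The state space of the quantum group model is
$$
\mathcal K_r=V_{r+k}\otimes V_r^*=\mathrm{Hom}(V_r,V_{r+k}),\qquad\|Y\|^2=\frac{\mathrm{tr}\,Y^\dagger Y}{\dim V_r}.
$$
For $k=0$ this is the Turaev–Viro state space. The triad is the rescaled difference of the two Chern–Simons connections. Accordingly, fluxes and mapping classes act by
$$
X_\gamma^{(r)}Y=r\,\big(T^\gamma_{r+k}Y-YT^\gamma_r\big),\qquad U_r(\Phi)Y=\rho_{r+k}(\Phi)\,Y\rho_r(\Phi)^{-1}.
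$$
The first operator is Hermitian. The second is unitary and is defined up to a phase.

In the dual loop model, let $\xi_\gamma$ be the Hamiltonian vector field of $W_\gamma$. By (3.9), the corresponding flux is
$$
X_\gamma=-i\nabla_{\xi_\gamma}=\partial_\tau W_\gamma\cdot(-i\partial_\varphi-k\tau)+i\,\partial_\varphi W_\gamma\cdot\partial_\tau .\tag{4.1}
$$
In both models, the action of $\Phi$ conjugates the operators of $\gamma$ into those of $\Phi\gamma$.

To compare states, let $\mathcal S\subset\mathcal H_k$ be the dense subspace of finite sums $f=\sum_nf_n(\tau)e^{in\cdot\varphi}$ with $f_n\in C_c^\infty(P)$. By (Q2), it is preserved by $W_\gamma$ and $X_\gamma$. For large $r$ we set
$$
J_rf=\sum_{c,n}f_n(c/r)\,|c+n\rangle_{r+k}\,\langle c|_r .\tag{4.2}
$$
Convergence of Riemann sums gives $\langle J_rf,J_rf'\rangle\to\langle f,f'\rangle$.

For $Y_r\in\mathcal K_r$ and $\Psi\in\mathcal H_k$, we write $Y_r\to\Psi$ if $\|Y_r\|\to\|\Psi\|$ and $\langle J_rf,Y_r\rangle\to\langle f,\Psi\rangle$ for all $f\in\mathcal S$. In that case $\|Y_r-J_rf\|\to\|\Psi-f\|$. Limits are therefore linear and preserve inner products, and every vector of $\mathcal H_k$ is a limit.

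Our main result is the following. *For every $g\geq2$ and every $k\in\mathbb Z$:*

*(i) If $Y_r\to\Psi$, then $T^\gamma_{r+k}Y_r$ and $Y_rT_r^\gamma$ both converge to $W_\gamma\Psi$. If $f\in\mathcal S$, then $X^{(r)}_\gamma J_rf\to X_\gamma f$.*

*(ii) Suppose that $\|Y_r\|$ is bounded, and that $\|X_\gamma^{(r)}Y_r\|$ is bounded for each $\gamma$. Suppose also that for each $\epsilon>0$ there is a compact $K\subset P$ with $\limsup_r\|Y_r\mathbf 1_{c/r\notin K}\|\leq\epsilon$. Then a subsequence of $Y_r$ converges to a vector of $\mathcal H_k$.*

*(iii) For every mapping class $\Phi$ there are phases $\lambda_r$ such that $\lambda_rU_r(\Phi)Y_r\to U(\Phi)\Psi$ whenever $Y_r\to\Psi$.*

Statement (ii) says that all states of bounded flux are captured by $\mathcal H_k$, provided that they do not concentrate at the boundary of the polytope. It will let us prove (iii) without computing the rapidly oscillating matrix elements of $\rho_r(\Phi)$.

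### 4.2 Holonomies and fluxes

Write $Y(c,n)=\langle c+n|Y|c\rangle$, with the value zero for inadmissible labels. By (Q2),
$$
\begin{aligned}
(T^\gamma_{r+k}Y)(c,n)&=\sum_mF_m^\gamma\Big(\frac{c+n-m}{r+k},\frac1{r+k}\Big)\,Y(c,n-m),\\
(YT^\gamma_r)(c,n)&=\sum_mF_m^\gamma\Big(\frac cr,\frac1r\Big)\,Y(c+m,n-m).
\end{aligned}\tag{4.3}
$$
With $\tau=c/r$ we have
$$
\frac{c+n-m}{r+k}=\tau+\frac{n-m-k\tau}{r+k},\qquad\frac1{r+k}=\frac1r+O(r^{-2}).\tag{4.4}
$$

For $Y=J_rf$, only finitely many $n$ and a compact set of $\tau$ contribute. Both lines of (4.3) then equal $(W_\gamma f)_n(\tau)+O(1/r)$. Since the curve operators are uniformly bounded, the first claim of (i) follows for all convergent sequences.

Expanding to the next order gives
$$
(X^{(r)}_\gamma J_rf)(c,n)=\sum_m\Big[(n-m-k\tau)\cdot\partial_\tau F^\gamma_m\;f_{n-m}-F^\gamma_m\;m\cdot\partial_\tau f_{n-m}\Big]+O(1/r),
$$
where $F_m^\gamma$ is evaluated at $(\tau,0)$. The sum is the $n$-th Fourier coefficient of (4.1) applied to $f$. This proves (i).

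### 4.3 States of bounded flux

Let $Y_r$ be as in (ii), and put $\widehat Y_r(c,\varphi)=\sum_nY_r(c,n)e^{in\cdot\varphi}$. We normalize the norm of such functions so that $\|\widehat Y_r\|=\|Y_r\|$. Let $R_m$ be the shift $c\mapsto c+m$ of the first argument. Below, $\chi\in C_c^\infty(P)$ is an arbitrary cutoff, evaluated at $\tau=c/r$, and constants may depend on it. We will bound the first derivatives of $\widehat Y_r$.

**Angle derivatives:** The flux of $\gamma_j$ multiplies $Y_r(c,n)$ by
$$
2r\Big[\cos\frac{\pi c_j}r-\cos\frac{\pi(c_j+n_j)}{r+k}\Big].
$$
On the support of $\chi$, the first angle stays in a compact subset of $(0,\pi)$. The second lies in $[0,\pi]$. The modulus of this factor is therefore at least a positive constant times $|n_j-k\tau_j|$, and so
$$
\|\chi\,\partial_{\varphi_j}\widehat Y_r\|=O(1).\tag{4.5}
$$

**Action derivatives:** For a general curve, (4.3) gives
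$$
\begin{aligned}
(X_\gamma^{(r)}Y_r)(c,n)={}&\sum_mr\Big[F^\gamma_m\Big(\frac{c+n-m}{r+k},\frac1{r+k}\Big)-F^\gamma_m\Big(\frac cr,\frac1r\Big)\Big]Y_r(c,n-m)\\
&-r\sum_mF^\gamma_m\Big(\frac cr,\frac1r\Big)\big[Y_r(c+m,n-m)-Y_r(c,n-m)\big].
\end{aligned}
$$
On the support of $\chi$, the coefficient in the first line is $O(1+|n-m|)$. When $|n-m|$ is at most a small multiple of $r$, this follows from smoothness and (4.4). Otherwise it holds because all matrix elements are bounded by $2$. By (4.5), the first line multiplied by $\chi$ has bounded norm, and hence so does the second. Replacing $F_m^\gamma(\tau,1/r)$ by $F_m^\gamma(\tau,0)$, we obtain
$$
\Big\|\chi\sum_mF_m^\gamma(\tau,0)\,e^{im\cdot\varphi}(R_m-1)\widehat Y_r\Big\|=O(1/r).\tag{4.6}
$$

We need to extract the individual differences $R_m-1$ from these combinations. Let $a(\tau,\varphi,p)=\sum_{l\in\Lambda^*}a_l(\tau,\varphi)e^{il\cdot p}$ be smooth on $P\times\mathbb T\times\mathbb T$ with compact support, and define
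$$
\mathrm{Op}(a)=\sum_la_l(c/r,\varphi)\,R_l .
$$
The norm of this operator is at most $\sum_l\sup|a_l|$. Moving a shift past a coefficient gives
$$
\|\mathrm{Op}(a)\mathrm{Op}(b)-\mathrm{Op}(ab)\|\leq\frac1r\sum_{l,m}|l|\,\sup|a_l|\,\sup|\partial_\tau b_m|=O(1/r).\tag{4.7}
$$
In this notation, (4.6) reads $\|\mathrm{Op}(b_\gamma)\widehat Y_r\|=O(1/r)$, where
$$
b_\gamma=\chi(\tau)\,\big[W_\gamma(\tau,\varphi+p)-W_\gamma(\tau,\varphi)\big].
$$

Take $m\in\Lambda^*$ and $\chi_0\in C_c^\infty(P)$, and choose $\chi=1$ on the support of $\chi_0$. By (M1), a finite family $W=(W_\gamma)$ embeds the compact space $\mathcal M$ in a Euclidean space, and the embedding is smooth on $\mathcal M^*$. We can therefore write $\chi_0(\tau)e^{im\cdot\varphi}=H(W)$ with $H$ smooth on that Euclidean space. Apply
$$
H(W')-H(W)=\sum_\gamma(W'_\gamma-W_\gamma)\int_0^1\partial_\gamma H\big(W+s(W'-W)\big)\,ds
$$
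at $W=W(\tau,\varphi)$ and $W'=W(\tau,\varphi+p)$, and multiply by $\chi^2e^{-im\cdot\varphi}$. The result is
$$
\chi_0(\tau)\,(e^{im\cdot p}-1)=\sum_\gamma a_\gamma b_\gamma ,
$$
with smooth, compactly supported $a_\gamma$. Equations (4.6) and (4.7) now give
$$
\|\chi_0\,(R_m-1)\widehat Y_r\|=O(1/r).\tag{4.8}
$$

**Compactness:** Regard $\widehat Y_r$ as a function of $(\tau,\varphi)$ that is constant in $\tau$ on the cells of the rescaled lattice. Its $L^2$ norm agrees with $\|Y_r\|$ up to a factor tending to one. By (4.5) and (4.8), a small translation by a vector $\nu$ changes it by $O(|\nu|+1/r)$ in $L^2$ on any compact subset of $P\times\mathbb T$. The Kolmogorov–Riesz criterion gives a subsequence that converges in $L^2$ on compact subsets. The last hypothesis of (ii) prevents any loss of norm at the boundary, so this subsequence converges in $L^2$. This proves (ii).

### 4.4 Large diffeomorphisms

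Fix $\Phi$, and abbreviate $U_r=U_r(\Phi)$ and $U=U(\Phi)$. We first check that (ii) applies to $Y_r=U_rJ_rf$ for $f\in\mathcal S$.

The norms are bounded. The fluxes are bounded by (i), since $X^{(r)}_{\Phi\gamma}Y_r=U_rX^{(r)}_\gamma J_rf$. If $\eta$ is continuous on $\overline P$, then $\eta(c/r)$ is a fixed continuous function of the commuting operators $T_r^{\gamma_j}$. Approximating this function uniformly by polynomials, and using covariance and (i), we get
$$
\|Y_r\,\eta(c/r)\|\to\|\eta(\tau)\,Uf\|.
$$
The right-hand side is arbitrarily small for a suitable $\eta$ equal to one near $\partial P$. This is the last hypothesis of (ii).

We now apply (ii) and a diagonal argument to a countable dense subset of $\mathcal S$. Every sequence of levels then has a subsequence, and an isometry $Q$ of $\mathcal H_k$, such that $U_rY_r\to Q\Psi$ along this subsequence whenever $Y_r\to\Psi$. It remains to identify $Q$.

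By (i), $QW_\gamma=W_{\Phi\gamma}Q$. So $QU^{-1}$ commutes with the Wilson loops, and (M1) gives $Q=zU$ for a measurable function $z$ of modulus one.

Next we use the fluxes. For $f,f'\in\mathcal S$ we have
$$
\langle X^{(r)}_{\Phi\gamma}J_rf',\,U_rJ_rf\rangle=\langle J_rf',\,U_rX^{(r)}_\gamma J_rf\rangle .
$$
In the limit this becomes $\langle X_{\Phi\gamma}f',zUf\rangle=\langle f',zX_{\Phi\gamma}Uf\rangle$. Since $\gamma$ is arbitrary and $\nabla$ is Hermitian, it follows that
$$
\int z\;\xi_\gamma\big(\overline{f'}\,Uf\big)\,d\mu=0\qquad\text{for every }\gamma.\tag{4.9}
$$

Let $\zeta$ be a test function on $\mathcal O=\mathcal M^\circ\cap\Phi(\mathcal M^\circ)$. Choose for $f$ a cutoff in $\tau$ such that $|Uf|=1$ on the support of $\zeta$. The section $f'=\bar\zeta\,Uf$ is a $C^1$ limit of its partial Fourier sums, which lie in $\mathcal S$ and have a common compact support. So (4.9) holds for it, and $\int z\,\xi_\gamma(\zeta)\,d\mu=0$.

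The fields $\xi_\gamma$ preserve $\mu$, and by (M1) they span the tangent spaces. Hence $dz=0$ on $\mathcal O$ in the sense of distributions. By sec. 2.3, $\mathcal O$ is obtained from the connected manifold $P\times\mathbb T$ by removing a closed set of codimension at least two. It is therefore connected and has full measure, and $z$ is constant.

Finally, choose $f_0,f_1\in\mathcal S$ with $\langle f_1,Uf_0\rangle>0$. Choose phases $\lambda_r$ such that $\lambda_r\langle J_rf_1,U_rJ_rf_0\rangle\geq0$. Along any subsequence as above, $\lambda_r\to z^{-1}$, so that $\lambda_rU_r$ converges to $U$. Every sequence of levels contains such a subsequence, and (iii) follows.

The result can be checked directly on a Dehn twist. With the usual normalization, $\rho_r(\Phi_j)$ multiplies $|c\rangle_r$ by $e^{i\pi(c_j^2-1)/2r}$. Then $U_r(\Phi_j)$ multiplies $Y(c,n)$ by
$$
\exp\Big[\frac{i\pi}2\Big(\frac{(c_j+n_j)^2-1}{r+k}-\frac{c_j^2-1}r\Big)\Big]\ \longrightarrow\ \exp\Big[i\pi\Big(n_j\tau_j-\frac k2\,\tau_j^2\Big)\Big].
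$$
This is the phase (3.10), which we derived from the cocycle alone.

For $k=0$, the identity of $V_r$ is invariant and converges to the constant function, so we may take $\lambda_r=1$. Applying (i) and (iii) to curve operators then recovers the limit of [11].

## 5 Conclusion

We have constructed the dual loop quantization of 3d gravity for every measurable cocycle of SU(2). There is one theory for each integer $k$, and only $k=0$ is equivalent to LQG. The twist keeps the holonomies commutative, adds the term (3.7) to the flux commutator and makes the lengths continuous. Each of these theories is the flat limit of a quantum group model with unequal levels. The Turaev–Viro model converges to the trivial cocycle, and the non-trivial cocycles arise from its chiral deformations.

Our results concern closed surfaces of genus at least two and the amplitudes of mapping cylinders. We have not regularized the partition function of a general closed 3-manifold. The twist only multiplies the Ponzano–Regge integrand by a phase, so the same redundant delta functions are present.

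It would be natural to include particles next. The asymptotics of [14] allow marked points, and we expect (3.10) to describe a shift of the spin in proportion to the mass. The argument of sec. 4 should also extend to other compact groups once an analogue of (Q2) is available.
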